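\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{The Tits alternative over Ore function fields\\ via the gonality of curves}
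\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}

\begin{abstract}
By a theorem of Tits, a finitely generated group of matrices over a field is virtually solvable or contains a nonabelian free group. Lichtman showed that this can fail over a skew field, which leaves the problem of deciding it for the skew fields that arise in nature. The most classical of these are the Ore function fields $K(x;\sigma,\delta)$, made of quotients of differential operators, of difference operators or of additive polynomials.

We prove the Tits alternative for matrices over every Ore function field, with no assumption on the field $K$, its characteristic, $\sigma$ or $\delta$. After reduction to division algebras of finite but uncontrolled degree, a group without free subgroups acts on algebraic curves, and the gonality of these curves forces polynomial growth. As an application, the alternative holds for the automorphism group of any connected algebraic group in positive characteristic. We also show that it can fail over the completion of an Ore function field.
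\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Context}
Let $K$ be a field, $\sigma$ an endomorphism of $K$ and $\delta$ a $\sigma$-derivation. The Ore extension $K[x;\sigma,\delta]$ is the ring of polynomials in $x$ over $K$ with the commutation rule
\[
xa=\sigma(a)x+\delta(a)\qquad(a\in K).
\]
It has a skew field of left fractions $K(x;\sigma,\delta)$, which we call an \emph{Ore function field}. Examples include the first Weyl skew field, its quantum analogue, and the skew fields attached to birational self-maps of varieties. If $\sigma$ is the Frobenius and $\delta=0$, the Ore extension is the ring $K[\tau]$ of additive polynomials.

We say that a group \emph{satisfies the Tits alternative} if each of its finitely generated subgroups is virtually solvable or contains a nonabelian free group. Tits \cite{tits} proved this for $\GL_n$ of a field, hence for $\GL_n(D)$ whenever the skew field $D$ has finite dimension over its center. Bachmuth asked whether it holds for all $D$, and Lichtman \cite{lichtman77} gave a counterexample.

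Much of the later work concerns the existence of free subgroups for particular classes of skew fields; see \cite{lichtman87} for those attached to polycyclic groups and to Lie algebras, and \cite{survey} for a survey. The closest earlier result is due to Bell and Gon\c{c}alves \cite{bell-goncalves}: the multiplicative group of a noncommutative Ore function field contains a nonabelian free group. It follows work of Bell and Rogalski \cite{bell-rogalski} on free subalgebras. These theorems exhibit one free object, and do not say what a subgroup without free subgroups looks like. We answer this question for all Ore function fields and for matrices of any size.

\subsection{Main results and method}
\begin{Theorem}\label{thm:main}
Let $D=K(x;\sigma,\delta)$ be an Ore function field and let $n\geq1$. Every finitely generated subgroup of $\GL_n(D)$ is virtually solvable or contains a nonabelian free group.
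\end{Theorem}

Finite generation cannot be dropped, as $\mathrm{SL}_2(\overline{\FF}_p)$ shows. The groups in question need not be linear over any field (Subsection~\ref{subsec:nonlinear}).

The group $\GL_n(K[\tau])$ consists of the polynomial automorphisms of affine $n$-space whose coordinates are additive. It is the reason why automorphism groups of algebraic groups can be infinite-dimensional in characteristic $p$, and Theorem~\ref{thm:main} has the following consequence.

\begin{Corollary}\label{cor:aut}
Let $\mathcal G$ be a smooth connected algebraic group over an algebraically closed field of positive characteristic. Then $\Aut(\mathcal G)$ satisfies the Tits alternative.
\end{Corollary}

The proof begins by specializing $D$ to division algebras $\Delta$ of finite degree, a strategy familiar from \cite{lichtman87,survey}. When $\sigma\neq\id$, the specializations come from Hrushovski's theorem on the Frobenius \cite{hrushovski}, in the spirit of Borisov and Sapir \cite{borisov-sapir}. A group without free subgroups has virtually solvable image in each $\GL_n(\Delta)$. The difficulty is that the degree of $\Delta$ is unbounded, so that neither the index nor the derived length of a solvable subgroup is under control.

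As in Drinfeld's dictionary \cite{drinfeld}, the commutative subfields of $\Mat_n(\Delta)$ containing the center are function fields of curves. The uncontrolled part of our group is a finite group of automorphisms of such a curve, with a fixed point. Let $\rho$ be the gonality of the curve. A height estimate shows that words of length much less than $\rho$ act nontrivially on it, unless their eigenvalues are constant. On the other hand, the finite group has order polynomial in $\rho$, up to a solvable quotient of bounded length. Thus either $\rho$ is bounded, or we obtain polynomial growth at a large scale, to which a theorem of Breuillard, Green and Tao \cite{bgt} applies. The height estimate uses the rationality of the matrix entries in an essential way: the alternative is false over the completion of $\overline{\FF}_p(\tau)$ (Proposition~\ref{prop:completion}).

Section~\ref{sec:rings} introduces Laurent series and lattices, and Section~\ref{sec:reductions} constructs the specializations. Section~\ref{sec:groups} collects the group theory. The two estimates involving the gonality are proved in Section~\ref{sec:heights}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Applications and examples occupy the last two sections.

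\section{Skew fields of functions of $x$}\label{sec:rings}
\subsection{Difference and differential rings}
\begin{Definition}
A \emph{difference ring} is a commutative ring with an automorphism $\sigma$; we then put $\delta=0$. A \emph{differential ring} is a commutative ring with a derivation $\delta$; we then put $\sigma=\id$. Both are called \emph{operator rings}, and morphisms are required to commute with the operator. An operator ring is \emph{finitely generated} if finitely many elements generate it under the ring operations, $\sigma^{\pm1}$ and $\delta$. An element $a$ is a \emph{constant} if $\sigma(a)=a$ and $\delta(a)=0$.
\end{Definition}

\begin{Lemma}\label{lem:normal-form}
Every Ore function field embeds in the Ore function field of an operator field.
\end{Lemma}
\begin{proof}
There is nothing to prove if $\sigma=\id$. Otherwise choose $b$ with $\sigma(b)\neq b$. Expanding $\delta(ab)=\delta(ba)$ gives $\delta=c(\sigma-\id)$ with $c=\delta(b)/(\sigma(b)-b)$. Then $(x+c)a=\sigma(a)(x+c)$, so we may assume $\delta=0$. Finally we replace $K$ by the colimit of $K\xrightarrow{\sigma}K\xrightarrow{\sigma}\cdots$, on which $\sigma$ is bijective.
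\end{proof}

\subsection{Laurent series and lattices}
Let $R$ be an operator ring and put $z=x^{-1}$. We write $R\ls{z}$ for the ring of series $\sum_{i\geq i_0}a_iz^i$ with $a_i\in R$, where
\[
za=\sigma^{-1}(a)z,\qquad\text{respectively}\qquad za=\sum_{j\geq0}(-1)^j\delta^j(a)z^{j+1}.
\]
It contains $R[x;\sigma,\delta]$, and monic polynomials are invertible in it. Let $v$ be the order in $z$. For a matrix, or a finite set of matrices, $v$ denotes the minimum over all entries. A morphism $\varphi:R\to L$ of operator rings induces a ring homomorphism $\varphi:R\ls{z}\to L\ls{z}$ which does not decrease $v$.

If $L$ is an operator field, then $L\ls{z}$ is a skew field containing $L(x;\sigma,\delta)$. Its valuation ring $\cO=L\ps{z}$ is a principal ideal domain on both sides, with residue field $L$. We view $L\ls{z}^n$ as a right vector space, with matrices acting on the left. A \emph{lattice} is a finitely generated right $\cO$-submodule $\Lambda$ which spans it. The quotient $\Lambda/\Lambda z$ then has dimension $n$ over $L$.

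The next lemma is the version for groups of a standard argument on isocrystals (\emph{cf.}~\cite{zink}).

\begin{Lemma}\label{lem:lattice}
Let $\Gamma\subset\GL_n(L\ls{z})$ be generated by a finite symmetric set $S$ containing $1$. If $v$ is bounded below on $\Gamma$, then $v(g)\geq n\,v(S)$ for all $g\in\Gamma$.
\end{Lemma}
\begin{proof}
The module $\Lambda=\sum_{g\in\Gamma}g\cO^n$ is a $\Gamma$-stable lattice. Put $\Lambda_j=\sum_{g\in S^j}g\cO^n$ and let $\overline\Lambda_j$ be its image in $\Lambda/\Lambda z$. If $\overline\Lambda_j=\overline\Lambda_{j+1}$, then this subspace is $\Gamma$-stable and contains the image of $\cO^n$, so it is all of $\Lambda/\Lambda z$. Hence $\overline\Lambda_n=\Lambda/\Lambda z$, and $\Lambda_n=\Lambda$ by Nakayama's lemma. The vectors of $\Lambda_n$ have order at least $n\,v(S)$.
\end{proof}

\section{Reductions}\label{sec:reductions}
\subsection{Test fields}
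\begin{Definition}
A \emph{test field} is either a finite difference field, or a differential field of positive characteristic whose field of constants is separably closed and of finite index. A \emph{reduction} of an operator ring is a morphism to a test field.
\end{Definition}

Let $L$ be a test field with field of constants $k$, and put $m=[L:k]$. We use the following classical facts \cite[Chapter~1]{jacobson}. The center of $L[x;\sigma,\delta]$ is $k[\pi]$, where $\pi$ is monic of degree $m$ in $x$. In the difference case $\pi=x^m$, and in the differential case $\pi$ is the minimal $p$-polynomial of $\delta$. The skew field
\[
\Delta=L(x;\sigma,\delta)
\]
has center $F=k(\pi)$ and dimension $m^2$ over it, and $L(\pi)$ is a maximal subfield.

Put $F_\infty=k\ls{1/\pi}$. The natural map $\Delta\otimes_FF_\infty\to L\ls{z}$ is injective because its source is simple. Therefore
\begin{equation}\label{eq:division}
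\Delta\otimes_FF_\infty\ \text{is a division algebra.}
\end{equation}

\subsection{Existence of reductions}
We need three results of difference algebra. Let $\ZZ\{y\}$ be the ring of difference polynomials in finitely many variables, that is, the polynomial ring in the symbols $\sigma^j(y_i)$, $j\geq0$. A $\sigma$-stable ideal $I$ is \emph{perfect} if $f\sigma(f)\in I$ implies $f\in I$. The kernel of a $\sigma$-equivariant homomorphism to a difference field is perfect.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Every perfect ideal of $\ZZ\{y\}$ is the smallest perfect ideal containing some finite set. This is the Ritt--Raudenbush basis theorem \cite[\S2.5]{levin}.
\item\label{D2} A difference subfield of a finitely generated difference field is finitely generated \cite[\S4.4]{levin}.
\item\label{D3} A finite system of difference equations and inequations over $\ZZ$ which is solvable in some difference field is solvable in $(\overline{\FF}_p,a\mapsto a^q)$ for some prime $p$ and some power $q$ of $p$.
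\end{enumerate}
The last statement follows from Hrushovski's theorem \cite{hrushovski} that the sentences true in $(\overline{\FF}_p,a\mapsto a^q)$ for all large $q$ are exactly those true in all existentially closed difference fields. See \cite{sv} for another proof of the underlying estimate.

\begin{Proposition}\label{prop:reductions}
Let $R$ be a finitely generated operator domain, with field of fractions $K$.
\begin{enumerate}[label=$(\roman*)$]
\item\label{item:exists} For every nonzero $a\in R$ there is a reduction $\varphi$ of $R$ with $\varphi(a)\neq0$.
\item\label{item:finite} If $K$ has characteristic $p>0$, the algebraic closure of $\FF_p$ in $K$ is finite.
\end{enumerate}
\end{Proposition}
\begin{proof}
Suppose first that $R$ is a difference ring. A finite set of generators defines a map $\ZZ\{y\}\to R$ whose kernel $I$ is perfect and whose image $R^+$ satisfies $R=\bigcup_j\sigma^{-j}(R^+)$. We may replace $a$ by $\sigma^j(a)$, so let $a$ be the image of $g\in\ZZ\{y\}$. Choose $f_1,\ldots,f_t$ generating $I$ in the sense of \ref{D1}. By \ref{D3}, the system $f_1=\cdots=f_t=0$, $g\neq0$ has a solution in some $(\overline{\FF}_p,a\mapsto a^q)$. Evaluation at this solution kills $I$. It thus defines a morphism on $R^+$, which extends uniquely to $R$ and has finite image. This proves \ref{item:exists}. Since $\sigma$ preserves every finite subfield of $K$, assertion \ref{item:finite} follows from \ref{D2}.

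Suppose now that $R$ is a differential ring. From a finite set of generators, extract a maximal family $(u_i)$ such that the absolute differentials $d(\delta^ju_i)$, $j\geq0$, are linearly independent over $K$. As the prime field is perfect, the $\delta^ju_i$ are algebraically independent. Let $P$ be the subring that they generate, and put $K_0=\Frac P$.

We claim that $K$ is a finitely generated field extension of $K_0$. Let $w$ be one of the remaining generators. By maximality there is $r\geq0$ such that $d(\delta^rw)$ vanishes in $\Omega_{K/K'}$, where $K'=K_0(\delta^jw:j<r)$. In characteristic zero, $\delta^rw$ is algebraic over $K'$, so $K'(\delta^rw)$ is $\delta$-stable. In characteristic $p$, the element $\delta^rw$ lies in $K'(c_1^p,\ldots,c_t^p)$ for some $c_i\in K$, and this field is $\delta$-stable. In both cases $w$ lies in a $\delta$-stable field which is finitely generated over $K_0$, whence the claim.

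After inverting a common denominator of the derivatives of finitely many field generators, we obtain a $\delta$-stable subring $P[w_1,\ldots,w_t]\subset K$ containing $R$ and $a^{-1}$. Let $B$ be the subring generated by the $w_l$ and the $\delta^ju_i$ with $j\leq r$. For large $r$, the transcendence degree of the $w_l$ over these $\delta^ju_i$ equals their transcendence degree over $K_0$. Then $P[w_1,\ldots,w_t]$ is a polynomial ring over $B$ in the variables $\delta^ju_i$, $j>r$. In particular $K$ is purely transcendental over the finitely generated field $\Frac B$, which gives \ref{item:finite}.

These variables generate a $\delta$-stable ideal with quotient $B$. This endows $B$ with a derivation, and yields a morphism $R\to B$ under which $a$ becomes a unit. In characteristic $p$ put $L_0=\Frac B$. In characteristic zero, $B/pB$ is nonzero and reduced for large primes $p$, and we let $L_0$ be its localization at a minimal prime. In both cases $L_0$ is a differential field, finitely generated as a field over $\FF_p$. Its field of constants $k_0$ contains $L_0^p$, so $L_0/k_0$ is finite and purely inseparable. Hence $L=L_0\otimes_{k_0}k_0^{\mathrm{sep}}$ is a test field, and $R\to L$ is the required reduction.
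\end{proof}

\section{Groups without free subgroups}\label{sec:groups}
We say that a group \emph{has property} (NF) if it contains no nonabelian free group. This property passes to subgroups and to quotients. The derived series of $G$ is written $G^{(j)}$. We often use that a finitely generated group has finitely many subgroups of a given index.

\subsection{Uniform virtual solvability}
\begin{Definition}
A group is \emph{$M$-solvable} if it has a solvable subgroup of index at most $M$ and of derived length at most $M$.
\end{Definition}

\begin{Lemma}\label{lem:uniform}
Let $G$ be a group.
\begin{enumerate}[label=$(\roman*)$]
\item\label{item:local} If every finitely generated subgroup of $G$ is $M$-solvable, then so is $G$.
\item\label{item:extension} If $G^{(\ell)}$ is $M$-solvable, then $G$ is $M'$-solvable for some $M'$ depending only on $M$ and $\ell$.
\end{enumerate}
\end{Lemma}
\begin{proof}
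\ref{item:local} For each finitely generated $H\subset G$, the subgroups of $H$ of index and derived length at most $M$ form a nonempty finite set. These sets form an inverse system under intersection. Its limit is nonempty, and the union of a compatible family is the required subgroup of $G$.

\ref{item:extension} Put $H=G^{(\ell)}$. Its largest solvable normal subgroup $Q$ has index at most $M!$ and derived length at most $M+M!$, and is normal in $G$. The kernel $C$ of $G\to\Aut(H/Q)$ has index at most $(M!)!$. As $C^{(\ell)}\subset C\cap H$, we have $C^{(\ell+1)}\subset Q$.
\end{proof}

\subsection{Finite-dimensional division algebras}
The two results of this subsection rest on classical arguments in the theory of linear groups, for which we refer to \cite{wehrfritz}.

Let $\Delta$ be a division algebra of finite dimension over a field $F$, and let $\Gamma$ be a subgroup of $\GL_n(\Delta)$. Choose a maximal flag of $\Gamma$-stable right $\Delta$-subspaces of $\Delta^n$. Let $\overline V$ be the direct sum of its successive quotients, and let $\overline\Gamma$ be the image of $\Gamma$ in $\End_\Delta(\overline V)$. The kernel of $\Gamma\to\overline\Gamma$ is unitriangular, so its derived length is at most $n$.

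\begin{Lemma}\label{lem:clifford}
Assume that $\Gamma$ is finitely generated with property {\rm(NF)}. Then $\overline\Gamma$ has an abelian normal subgroup $N$ of finite index, and the algebra $F[N]\subset\End_\Delta(\overline V)$ is a product of fields $E_1\times\cdots\times E_s$ with $s\leq n$.
\end{Lemma}
\begin{proof}
The group $\overline\Gamma$ is linear over $F$, hence virtually solvable by Tits' theorem. By the Lie--Kolchin theorem it has a normal subgroup $N$ of finite index such that $N^{(1)}$ is unipotent. In each simple summand of $\overline V$, the fixed vectors of $N^{(1)}$ form a nonzero $\Gamma$-stable $\Delta$-subspace. Hence $N$ is abelian.

Let $\mathfrak n$ be the nilradical of $F[N]$. For a simple summand $V'$, the $\Delta$-subspace $\mathfrak nV'$ is $\Gamma$-stable and different from $V'$, hence zero. Thus $F[N]$ is a product of fields. Its idempotents decompose $\overline V$ into nonzero $\Delta$-subspaces, so $s\leq n$.
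\end{proof}

\begin{Corollary}\label{cor:linear}
Let $K$ be a field. If it has characteristic $p>0$, assume that the algebraic closure of $\FF_p$ in $K$ is finite. There is $M=M(n,K)$ such that every finitely generated subgroup $\Gamma$ of $\GL_n(K)$ with property {\rm(NF)} is $M$-solvable.
\end{Corollary}
\begin{proof}
Apply Lemma~\ref{lem:clifford} with $\Delta=F=\overline K$, so that every $E_i$ equals $\overline K$. The centralizer $Z$ of $N$ in $\overline\Gamma$ is the kernel of the action on the idempotents, and has index at most $n!$. Since $N$ is central of finite index in $Z$, the group $\Phi=Z^{(1)}$ is finite by Schur's theorem. By Lemma~\ref{lem:uniform}\ref{item:extension}, it suffices to show that $\Phi$ is $M_0$-solvable for some $M_0=M_0(n,K)$.

In characteristic zero this follows from Jordan's theorem. In characteristic $p$, let $\FF_q$ be the algebraic closure of $\FF_p$ in $K$. The eigenvalues of the elements of $\Phi$ are roots of unity of degree at most $n$ over $K$, so they lie in $\FF_{q^{n!}}$. By Clifford's theor, $\Phi$ is completely reducible. An irreducible subgroup of $\GL_d(\overline K)$ whose traces take at most $t$ values has order at most $t^{d^2}$, by Burnside's theorem. Hence $|\Phi|$ is bounded in terms of $n$ and $q$.
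\end{proof}

\subsection{Polynomial growth at one scale}
Breuillard, Green and Tao proved the following refinement of Gromov's theorem \cite[Corollary~11.2]{bgt}. For every $\kappa\geq1$ there is an integer $b$ with this property: if a group $G$ is generated by a finite symmetric set $S\ni1$, and if $|S^{2t}|\leq\kappa|S^t|$ for some $t\geq b$, then $G$ has a finite normal subgroup $N$ and a subgroup $G_1\supset N$ of index at most $b$ such that $G_1/N$ is nilpotent of class at most $b$. We use it in the following form.

\begin{Lemma}\label{lem:bgt}
There are absolute constants $b$ and $r_0$ such that the following holds. Let $G$ be generated by a finite symmetric set $S\ni1$, with $|S^r|\leq r^{10}$ for some $r\geq r_0$. Then $G$ has a subgroup $G_1$ of index at most $b$ such that $G_1^{(b)}$ is finite.
\end{Lemma}
\begin{proof}
Take $b$ as above for $\kappa=2^{11}$. If $|S^{2t}|>2^{11}|S^t|$ for all $t\geq b$, then $|S^r|\geq(r/2b)^{11}$, which exceeds $r^{10}$ for large $r$.
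\end{proof}

\section{Heights and curves}\label{sec:heights}
In this section $L$ is a test field, and $k$, $m$, $\pi$, $F$, $\Delta$ are as in Section~\ref{sec:reductions}. The point of the estimates below is that none of them depends on $m$.

\subsection{The height of a matrix}
Let $h$ be the Weil height on $\overline F$, normalized by $h(\pi)=1$. It vanishes exactly on the elements algebraic over $k$. If $\alpha$ is transcendental over $k$ and lies in a finite extension $E$ of $F$, then
\begin{equation}\label{eq:height}
h(\alpha)=[E:k(\alpha)]\,/\,[E:F].
\end{equation}

\begin{Definition}
Let $g$ be an endomorphism of a finite-dimensional right $\Delta$-vector space $V$. We put
\[
\lambda(g)=\frac1m\sum_\alpha h(\alpha),
\]
where $\alpha$ runs, with multiplicity, through the eigenvalues of $g$ as an $F$-linear map.
\end{Definition}

The function $\lambda$ is nonnegative, invariant under conjugation and additive in short exact sequences, and $\lambda(g^t)=t\lambda(g)$ for $t\geq1$. The characteristic polynomial of $g$ over $F$ is the $m$th power of its reduced characteristic polynomial. The latter is the characteristic polynomial of $g$ over $L(\pi)$, acting on $V$ from the right. So $\lambda(g)$ is also the sum of the heights of the eigenvalues of $g$ as an $L(\pi)$-linear map.

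\begin{Lemma}\label{lem:height}
Let $A_1,\ldots,A_t\in\GL_n(\Delta)$ have entries which are polynomials in $x$ of degree at most $d$. For any choice of signs,
\[
\lambda\big(A_1^{\pm1}\cdots A_t^{\pm1}\big)\leq tnd.
\]
\end{Lemma}
\begin{proof}
We write $L(\pi)$-linear maps of $\Delta^n$ in the basis $e_jx^i$, where $1\leq j\leq n$ and $0\leq i<m$. For $A\in\GL_{nm}(L(\pi))$, let $\eta(A)$ be the height of the projective point whose coordinates are the minors of $A$ of all sizes, including the empty minor $1$.

The Cauchy--Binet formula gives $\eta(AA')\leq\eta(A)+\eta(A')$. Up to sign, the minors of $A^{-1}$ are those of $A$ divided by $\det A$, so $\eta(A^{-1})=\eta(A)$. The coefficients of the characteristic polynomial are sums of minors, so Gauss' lemma gives $\lambda(A)\leq\eta(A)$. It remains to show that $\eta(A_l)\leq nd$.

The vector $A_le_jx^i$ has entries of degree at most $i+d$ in $x$. Hence the corresponding column of the matrix of $A_l$ consists of polynomials in $\pi$ of degree at most $\lfloor(i+d)/m\rfloor$. Every minor is therefore a polynomial in $\pi$ of degree at most
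\[
n\sum_{i=0}^{m-1}\Big\lfloor\frac{i+d}{m}\Big\rfloor=nd.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:height-zero}
Let $\Gamma\subset\GL_n(\Delta)$ be finitely generated with property {\rm(NF)}, and assume that $\lambda$ vanishes on $\Gamma$. Then $v$ takes only finitely many values on the algebra $k[\Gamma]\subset\Mat_n(\Delta)$.
\end{Lemma}
\begin{proof}
The group $N$ of Lemma~\ref{lem:clifford} is finitely generated and abelian, and its elements are algebraic over $k$. So $k[N]$, and with it $k[\overline\Gamma]$, has finite dimension over $k$. The kernel $\mathfrak a$ of $k[\Gamma]\to k[\overline\Gamma]$ is nilpotent. Being of finite codimension in a finitely generated algebra, it is finitely generated as a left ideal. Hence each $\mathfrak a^j/\mathfrak a^{j+1}$ has finite dimension, and so has $k[\Gamma]$. The conditions $v\geq j$ define a chain of $k$-subspaces of $k[\Gamma]$, which has only finitely many jumps.
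\end{proof}

\subsection{Automorphisms of curves of small gonality}
The \emph{gonality} of a finite extension $E$ of $F$ is the minimum of $[E:k(u)]$ over all $u\in E$ transcendental over $k$. In the next proof, the use of Castelnuovo's inequality for the conjugates of one function is a known device in the study of gonality; see for instance \cite{poonen}.

\begin{Lemma}\label{lem:curve}
Let $E$ be a finite extension of $F$, of gonality $\rho$. Let $W$ be a finite group of $k$-automorphisms of $E$ which fixes a place. Then $W$ is solvable and $|W^{(3)}|\leq75\rho^9$.
\end{Lemma}
\begin{proof}
Since $k$ is finite or separably closed, $W$ acts on the residue field of the place through a cyclic group. So $I=W^{(1)}$ acts trivially on that residue field, and in particular on the constant field of $E$. It therefore acts faithfully and $\overline k$-linearly on the compositum $\overline E=E\overline k$, and fixes a place of $\overline E$. Thus $I$ is an extension of a cyclic group by a $p$-group, and $W$ is solvable.

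Choose $u\in\overline E$ with $[\overline E:\overline k(u)]\leq\rho$, and let $E'$ be the field generated over $\overline k$ by the $I$-conjugates of $u$. The kernel $I_0$ of the action of $I$ on $E'$ fixes $u$, so $|I_0|\leq\rho$.

We claim that the genus $g$ of $E'$ is at most $\rho^2$. Adjoin the conjugates $u_j$ one at a time, to get a tower $\overline k(u)=E'_1\subset E'_2\subset\cdots\subset E'$ with $E'_{j+1}=E'_j(u_j)$. Let $g_j$ be the genus of $E'_j$, and put $\rho_j=[E'_j:\overline k(u)]$ and $d_j=\rho_{j+1}/\rho_j$. All conjugates have the same degree on $\overline E$, so $[E'_{j+1}:\overline k(u_j)]=\rho_{j+1}$. Castelnuovo's inequality \cite[Theorem~3.11.3]{stichtenoth-book} gives
\[
g_{j+1}\leq d_jg_j+(d_j-1)(\rho_{j+1}-1).
\]
If $g_j\leq\rho_j^2$, the right-hand side is at most $d_j\rho_j^2+(d_j-1)d_j\rho_j^2=\rho_{j+1}^2$. The claim follows by induction.

The group $I/I_0$ acts faithfully, with a fixed point, on the curve of $E'$. If $g=0$ it is a group of affine maps, so $I^{(2)}\subset I_0$. If $g=1$ its order is at most $24$. If $g\geq2$ we use Stichtenoth's theorem \cite{stichtenoth}: a curve of genus $g$ has fewer than $16g^4$ automorphisms, unless it is a Hermitian curve, of genus $q(q-1)/2$ with $q^3(q^3+1)(q^2-1)$ automorphisms. In either case $|I/I_0|\leq75g^4\leq75\rho^8$. Altogether $|W^{(3)}|=|I^{(2)}|\leq75\rho^9$.
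\end{proof}

\subsection{The gonality gap}
We now combine the two subsections. The same integer bounds heights from below and a finite quotient from above.

\begin{Proposition}\label{prop:gap}
Let $\Gamma\subset\GL_n(\Delta)$ be finitely generated with property {\rm(NF)}. There is a subgroup $\Gamma_1$ of index at most $n!\,n^n$ on which $\lambda$ decomposes as a sum $\lambda_1+\cdots+\lambda_s$ of $s\leq n$ nonnegative functions with $\lambda_i(g^t)=t\lambda_i(g)$ for $t\geq1$. Moreover, for each $i$ there are an integer $\rho_i\geq1$ and a surjection $\theta_i:\Gamma_1\to W_i$ onto a finite solvable group such that:
\begin{enumerate}[label=$(\alph*)$]
\item\label{item:T} $T_i=\{c\in\ker\theta_i:\lambda_i(c)=0\}$ is a normal subgroup of $\Gamma_1$ containing $(\ker\theta_i)^{(1)}$;
\item\label{item:gap} $\lambda_i(c)\geq\rho_i$ for all $c\in\ker\theta_i$ outside $T_i$;
\item\label{item:size} $|W_i^{(3)}|\leq75\rho_i^9$.
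\end{enumerate}
\end{Proposition}
\begin{proof}
Take $N$ and $E_1,\ldots,E_s$ from Lemma~\ref{lem:clifford}. Let $\overline V=V_1\oplus\cdots\oplus V_s$ be the corresponding decomposition, and put $n_i=\dim_\Delta V_i$. A subgroup of $\Gamma$ of index at most $n!$ preserves each $V_i$, and acts on each $E_i$ by conjugation, through $F$-automorphisms.

The places of $E_i$ above the pole of $\pi$ correspond to the primitive idempotents of $E_i\otimes_FF_\infty$. This algebra embeds in $\Mat_{n_i}(\Delta\otimes_FF_\infty)$, so by \eqref{eq:division} there are at most $n_i$ such places. We may therefore pass to a further subgroup $\Gamma_1$, of index at most $n!\,n^n$ in $\Gamma$, which fixes a place of every $E_i$.

Let $\lambda_i$ be the height of the action on $V_i$. Let $\theta_i:\Gamma_1\to W_i\subset\Aut(E_i/F)$ be the action on $E_i$, and let $\rho_i$ be the gonality of $E_i$. By Lemma~\ref{lem:curve}, $W_i$ is solvable and \ref{item:size} holds.

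By the double centralizer theorem, the centralizer of $E_i$ in $\End_\Delta(V_i)$ is a central simple $E_i$-algebra of degree $e=n_im/[E_i:F]$. Its reduced norm defines a homomorphism
\[
\nu:\ker\theta_i\longrightarrow E_i^\times.
\]
Let $c\in\ker\theta_i$. As $N$ has finite index, some power $c^t$ acts on $V_i$ as an element $u\in E_i$. Then $\nu(c)^t=u^e$. Since $\dim_FV_i=n_im^2$, we also have $t\lambda_i(c)=n_im\,h(u)$. It follows that
\[
\lambda_i(c)=[E_i:F]\cdot h(\nu(c)).
\]
Thus $T_i$ is the preimage under $\nu$ of the constant field of $E_i$. It is a subgroup containing the commutators of $\ker\theta_i$, and it is normal because $\lambda_i$ is invariant under conjugation. This is \ref{item:T}. For $c\notin T_i$, formula \eqref{eq:height} gives $\lambda_i(c)=[E_i:k(\nu(c))]\geq\rho_i$, which is \ref{item:gap}.
\end{proof}

\section{Proof of the alternative}\label{sec:proof}
Let $G\subset\GL_n(K(x;\sigma,\delta))$ be finitely generated with property (NF). We must show that $G$ is virtually solvable. By Lemma~\ref{lem:normal-form}, we may assume that $K$ is an operator field.

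\paragraph{Step 1: reductions of $G$.}
Let $S\ni1$ be a finite symmetric generating set of $G$. Using a common left denominator, write each $g\in S$ as $f_g^{-1}A_g$, where $f_g$ is a monic polynomial and $A_g$ is a matrix of polynomials. Let $d\geq1$ bound the degrees of all these polynomials, and let $R\subset K$ be the operator ring generated by their coefficients. Then $G\subset\GL_n(R\ls{z})$, and we may replace $K$ by $\Frac R$.

Let $\varphi:R\to L$ be a reduction. For $g\in S$, the invertible matrix $\varphi(g)=\varphi(f_g)^{-1}\varphi(A_g)$ has entries in $\Delta=L(x;\sigma,\delta)$. So $\varphi(G)$ is a finitely generated subgroup of $\GL_n(\Delta)$ with property (NF). By Lemma~\ref{lem:height},
\begin{equation}\label{eq:linear}
\lambda(\varphi(g))\leq2ndr\qquad\text{for all }g\in S^r.
\end{equation}

By Proposition~\ref{prop:reductions}, there is a set of reductions whose kernels intersect in zero. As $R$ is a domain, its subsets $\{\varphi:\varphi(a)\neq0\}$, for $a\neq0$, have the finite intersection property. We fix an ultrafilter containing them, and the words \emph{almost all} refer to this ultrafilter. An element of $R$ killed by almost all $\varphi$ is zero.

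\paragraph{Step 2: bounded gonality.}
Apply Proposition~\ref{prop:gap} to every $\varphi(G)$. The resulting objects $\Gamma_1$, $\lambda_i$, $\theta_i$, $W_i$, $T_i$, $\rho_i$ depend on $\varphi$. However, the number $s$ and the subgroup $G_1=G\cap\varphi^{-1}(\Gamma_1)$ range over finite sets, so each of them is the same for almost all $\varphi$.

Call an index $i$ \emph{bounded} if there is a constant which bounds $\rho_i$ for almost all $\varphi$. For the other indices, $\rho_i$ tends to infinity along the ultrafilter. If $i$ is bounded, then by \ref{item:size} the solvable group $W_i$ has bounded derived length for almost all $\varphi$. By \ref{item:T}, there is thus $\ell\geq3$ such that $H=G_1^{(\ell)}$ satisfies
\begin{equation}\label{eq:bounded}
\varphi(H)\subset T_i\qquad\text{for all bounded $i$ and almost all $\varphi$.}
\end{equation}

\paragraph{Step 3: unbounded gonality.}
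Let $H_1\subset H$ be generated by a finite symmetric set $S_1\ni1$, and let $b$ be the constant of Lemma~\ref{lem:bgt}. We show that $H_1$ has a subgroup $H_2$ of index at most $b^n$ such that
\begin{equation}\label{eq:zero}
\lambda\ \text{vanishes on}\ \varphi\big(H_2^{(b)}\big)\ \text{for almost all}\ \varphi.
\end{equation}

By \eqref{eq:linear} there is $C\geq1$, independent of $\varphi$, such that $\lambda_i(\varphi(g))\leq Cr$ for all $g\in S_1^r$. Let $i$ be an index which is not bounded, and put
\[
r=\lfloor(\rho_i-1)/2C\rfloor.
\]
Suppose that $g,g'\in S_1^r$ have the same image in $W_i$. Then $c=\varphi(g^{-1}g')$ lies in $\ker\theta_i$, and $\lambda_i(c)\leq2Cr<\rho_i$. By \ref{item:gap} we get $c\in T_i$. Now $H_1$ maps into $W_i^{(3)}$, because $\ell\geq3$. By \ref{item:size}, the image of $S_1^r$ in $\Gamma_1/T_i$ therefore has at most $75\rho_i^9$ elements.

For almost all $\varphi$ we have $r\geq r_0$ and $75\rho_i^9\leq r^{10}$. Lemma~\ref{lem:bgt} then provides a subgroup of $H_1$ of index at most $b$ whose $b$th derived subgroup has finite image in $\Gamma_1/T_i$. Intersect these subgroups over the indices which are not bounded. The result has index at most $b^n$ in $H_1$, so it is the same subgroup $H_2$ for almost all $\varphi$.

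Taking \eqref{eq:bounded} into account, we see that for almost all $\varphi$ and for every $i$, each element of $\varphi(H_2^{(b)})$ has a positive power in $T_i$. All the $\lambda_i$ vanish on such an element, and \eqref{eq:zero} follows.

\paragraph{Step 4: groups of height zero.}
Let $M=M(n,K)$ be given by Corollary~\ref{cor:linear}, which applies by Proposition~\ref{prop:reductions}\ref{item:finite}. We show that $H_2^{(b)}$ is $(M+n)$-solvable. By Lemma~\ref{lem:uniform}\ref{item:local}, it is enough to treat a subgroup $H_3\subset H_2^{(b)}$ generated by a finite symmetric set $S_3\ni1$. Put $c=-n\,v(S_3)$.

By \eqref{eq:zero} and Lemma~\ref{lem:height-zero}, for almost all $\varphi$ the function $v$ takes finitely many values on $k[\varphi(H_3)]$. For these $\varphi$, Lemma~\ref{lem:lattice} gives $v(\varphi(g))\geq-c$ for all $g\in H_3$. So the coefficients of $z^j$, $j<-c$, in the entries of $g$ are killed by almost all $\varphi$. They are therefore zero, and $v(g)\geq-c$.

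Consequently $\Lambda=\sum_{g\in H_3}gK\ps{z}^n$ is an $H_3$-stable lattice in $K\ls{z}^n$, whose vectors have order at least $-c$. The action on $\Lambda/\Lambda z$ defines a homomorphism $H_3\to\GL_n(K)$. Its image is $M$-solvable by Corollary~\ref{cor:linear}.

Let $U$ be its kernel. For $g\in U$ we have $(g-1)^j\Lambda\subset\Lambda z^j$, so $v((g-1)^j)\geq j-c$ for all $j$. The same inequality holds for $\varphi(g)$. Since $v$ takes finitely many values on $k[\varphi(H_3)]$, the matrix $\varphi(g)-1$ is nilpotent. Thus $\varphi(U)$ is a group of unipotent $F$-linear maps. By Kolchin's theorem its fixed vectors form a nonzero $\Delta$-subspace, and by induction $\varphi(U)$ is unitriangular in a suitable basis of $\Delta^n$. Hence $\varphi(U^{(n)})=1$ for almost all $\varphi$, and so $U^{(n)}=1$. This shows that $H_3$ is $(M+n)$-solvable.

\paragraph{Step 5: conclusion.}
By Steps~3 and~4 and Lemma~\ref{lem:uniform}\ref{item:extension}, the group $H_1$ is $M'$-solvable for some $M'$ depending only on $M$, $n$ and $b$. In particular $M'$ does not depend on the finitely generated subgroup $H_1$ of $H$. By Lemma~\ref{lem:uniform}\ref{item:local}, the group $H=G_1^{(\ell)}$ is $M'$-solvable. By Lemma~\ref{lem:uniform}\ref{item:extension}, the group $G_1$ is virtually solvable, and so is $G$. Theorem~\ref{thm:main} is proved.\qed

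\section{Applications}
\subsection{Torsion, amenability and growth}
Several standard consequences of Tits' theorem now extend to Ore function fields.

\begin{Corollary}
Let $D$ be an Ore function field and let $G\subset\GL_n(D)$ be finitely generated.
\begin{enumerate}[label=$(\roman*)$]
\item If $G$ is a torsion group, it is finite.
\item If $G$ is amenable or satisfies a nontrivial law, it is virtually solvable.
\item Either $G$ is virtually nilpotent, or it has exponential growth.
\end{enumerate}
\end{Corollary}
\begin{proof}
A group containing a nonabelian free group is not torsion, is not amenable, satisfies no nontrivial law and has exponential growth. A finitely generated virtually solvable torsion group is finite. The last assertion for virtually solvable groups is the theorem of Milnor and Wolf \cite{milnor,wolf}.
\end{proof}

\subsection{Automorphisms of algebraic groups}
\begin{proof}[Proof of Corollary~\ref{cor:aut}]
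Let $K$ be the base field and $p$ its characteristic. By the structure theory of algebraic groups \cite{milne}, $\mathcal G$ has a finite series of smooth connected subgroups, stable under $\Aut(\mathcal G)$, in which each successive quotient is an abelian variety, a semisimple group, a torus, or a commutative unipotent group killed by $p$. A quotient of the last kind is isomorphic to some $\Ga^d$.

The automorphism groups of the quotients of the first three kinds are linear over a field, and $\Aut(\Ga^d)=\GL_d(K[\tau])$. By Tits' theorem and Theorem~\ref{thm:main}, all of them satisfy the Tits alternative.

Let $G\subset\Aut(\mathcal G)$ be finitely generated with property (NF). Its image in the product of these automorphism groups is virtually solvable. The kernel acts faithfully on $\mathcal G(K)$ and trivially on the successive quotients of a finite series of normal subgroups. It is therefore nilpotent, by Kaloujnine's theorem, and $G$ is virtually solvable.
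\end{proof}

\section{Examples}
\subsection{A group which is not linear}\label{subsec:nonlinear}
Let $K=\FF_p(t)$ and let $D=K(\tau)$, with $\tau a=a^p\tau$. Consider the subgroup $G$ of $\GL_2(D)$ generated by
\[
\alpha=\begin{pmatrix}t&0\\0&1\end{pmatrix},\qquad
\beta=\begin{pmatrix}\tau&0\\0&1\end{pmatrix},\qquad
\gamma=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
The elements $\alpha^j\gamma\alpha^{-j}$ generate an infinite elementary abelian $p$-group, so $G$ could only be linear in characteristic $p$. In a linear representation, the relation $\beta\alpha\beta^{-1}=\alpha^p$ forces the eigenvalues of $\alpha$ to be roots of unity. In characteristic $p$ the image of $\alpha$ then has finite order, whereas $\alpha$ has infinite order. Hence $G$ is not linear over any field.

\subsection{Failure over the completion}
Give $\overline{\FF}_p$ the automorphism $\sigma(a)=a^p$. Then $\overline{\FF}_p\ls{z}$ is the completion of $\overline{\FF}_p(\tau)$ at $z=\tau^{-1}$.

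\begin{Proposition}\label{prop:completion}
The multiplicative group of $\overline{\FF}_p\ls{z}$ does not satisfy the Tits alternative.
\end{Proposition}
\begin{proof}
The centralizer of $z$ is the commutative field $E=\FF_p\ls{z}$. Let $\mathcal N$ be the Nottingham group, consisting of the continuous automorphisms $z\mapsto f=z+\sum_{i\geq2}f_iz^i$ of $E$. Each of them is induced by a conjugation, by the computation which underlies the Sato--Tate representation of a Drinfeld module \cite[\S2]{zywina}. Indeed, for $c=\sum_{j\geq0}c_jz^j$ with $c_0=1$, the equation $cz=fc$ reads
\[
c_j-c_j^{1/p}=\sum_{i=2}^{j+1}f_i\,c_{j+1-i}^{1/p^i}\qquad(j\geq1),
\]
and can be solved recursively in $\overline{\FF}_p$. The series $c\in1+z\overline{\FF}_p\ps{z}$ which normalize $E$ thus form an extension of $\mathcal N$ by an abelian group.

By Camina's theorem \cite{camina}, every countably based pro-$p$ group embeds in $\mathcal N$. In particular, $\mathcal N$ contains one of Golod's finitely generated, infinite, residually finite $p$-groups \cite{golod}. Lifts of its generators generate a group $G$ which is an extension of this torsion group by an abelian group. Hence $G$ has property (NF). It is not virtually solvable, since it has an infinite finitely generated torsion quotient.
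\end{proof}

\begin{Remark}
In this example a large $p$-group acts on the formal disc with function field $E$. In Theorem~\ref{thm:main} the disc is replaced by a complete curve, on which Lemma~\ref{lem:curve} restricts such actions.
\end{Remark}

\end{document}
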